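\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true,colorlinks=true]{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ZP{\Z_{\geqslant0}}
\def\Om{\Omega}
\def\di{\partial}
\def\llb{[\![}
\def\rrb{]\!]}
\def\vac{\boldsymbol{1}}
\def\z{\mathrm z}
\def\w{\mathrm w}
\def\uu{\mathrm u}
\def\vv{\mathrm v}
\def\T{\mathrm T}
\def\ii{\mathrm i}
\def\g{\mathfrak g}
\def\cD{\mathfrak{c}_D}
\def\eD{\mathfrak{e}_D}
\def\so{\mathfrak{so}}
\def\Yh{\widehat Y}
\def\Dc{\mathcal D}
\def\ph{\varphi}
\def\ep{\varepsilon}
\DeclareMathOperator\ad{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

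\begin{document}

\title{Reconstruction of vertex algebras in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov and Nikolov reconstructed a vertex algebra in even dimension $D$ from a chiral vertex algebra with a unitary, strongly integrable action of the conformal Lie algebra.
We give necessary and sufficient conditions for reconstruction in every dimension, even or odd, without unitarity.
Starting from a line there are exactly two obstructions; starting from a plane there are none.
For unitary actions of positive energy, reconstruction is possible if and only if one explicit operator is an automorphism.
Counterexamples in each dimension show that this condition is not automatic, and that unitarity cannot simply be dropped, even for simple vertex algebras with an invariant Hermitian form.
\end{abstract}

\maketitle
\tableofcontents

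\section{Introduction}\label{s1}

Vertex algebras in higher dimensions were introduced by Nikolov \cite{N05} as the algebraic form of quantum field theories with global conformal invariance \cite{NT01}; see also \cite{BN06}.
Setting all coordinates but one to zero turns such an algebra into a vertex algebra in the sense of Borcherds \cite{B86}, on which the conformal Lie algebra $\cD$ of $\C^D$ still acts.
This is the algebraic version of restricting Wightman fields to a time-like line (cf.\ \cite{BMRW09}).
We study the inverse problem: to decide which vertex algebras with an action of $\cD$ arise in this way.

The strongest earlier result known to us is the Reconstruction Theorem of Bakalov and Nikolov \cite[Theorem 4.1]{BN23}, whose earlier announcements are listed in that paper.
It provides an extension to dimension $D$ when $D$ is even and the action is local, unitary, of positive energy and strongly integrable.
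The last condition requires that the rotations act locally finitely and that
\begin{equation}\label{Z}
Z:=\exp\pi\ii\bigl(H+\ii(\Om_{12}+\Om_{34}+\dots+\Om_{2l-1,2l})\bigr),\qquad l=\lfloor D/2\rfloor,
\end{equation}
be the identity, where $H$ is the dilation and $\Om_{\alpha\beta}$ are the rotations.
These hypotheses are sufficient but not necessary.
For odd $D$, the equation $Z=1$ forces the action to be trivial, and for $D=4$ it already excludes the free scalar field (Remark \ref{rZ}).

In this paper we solve the problem for all $D\geqslant2$.
Let $V$ carry a local action of $\cD$ in which the rotations are locally finite, as they are in every conformal vertex algebra.
\begin{enumerate}
\item If $V$ is a vertex algebra in dimension $1$, it extends to dimension $D$ if and only if it satisfies a parity condition (P) and a spin bound (B), both of which involve only $\Om_{12}$ (Theorem \ref{TH1}).
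\item If $V$ is a vertex algebra in dimension $d$ with $2\leqslant d\leqslant D$, it always extends (Theorem \ref{TH2}).
\item If $V$ is a vertex algebra in dimension $1$ and the action is unitary of positive energy, $V$ extends if and only if $Z$ is an automorphism (Theorem \ref{TH3}). For $D\geqslant3$, the local finiteness of rotations is then automatic.
\end{enumerate}
The first two statements use neither unitarity nor positivity of energy, and need only the translations and rotations in $\cD$.
The theorem of \cite{BN23} is the special case $Z=1$ of the third.

One might hope that (P) or (B) always holds.
We show in Sect.\ \ref{s5} that each can fail without the other, in every dimension.
In particular, the theorem of \cite{BN23} becomes false if the Hermitian form is only assumed non-degenerate, even when $V$ is simple with finite-dimensional weight spaces and $V_0=\C\vac$.

Let us describe the method.
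In \cite{BN23}, the fields are moved off the line by rotations.
We move them by translations, so that the candidate for the new field is the Taylor series $Y(e^{\uu\cdot\T}a,x)$ in the transverse variables $\uu$.
This route is suggested at the end of \cite[Sect.\ 4.6]{BN23}, where it is left open how to show that the series has only light-cone poles.
Once that is known, all the axioms follow (Sect.\ \ref{s3}).
Rotations about the line reduce the question to a single plane.
In polar coordinates on that plane, each homogeneous component of the series is an exponential polynomial in the angle.
Condition (P) says that it has the correct periodicity, and (B) bounds its frequencies.

From \cite{BN23} we take the notion of a local action, the idea of the proof of locality, and the inequality between energy and spin in unitary modules; the relation between that inequality and pole bounds goes back to \cite{NT01}.
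Our main counterexample is built from its correlation functions, in the manner of Wightman's reconstruction (see \cite{GG00,R08} for vertex algebras).
The recent work \cite{M26} obtains vertex operators from real-analytic correlation functions in a fixed dimension, which is a different problem from the one treated here.

\subsection*{Notation}
Vector spaces are complex, $p_a$ is the parity of a vector $a$, and brackets of fields are supercommutators.
Vectors are taken to be of definite parity wherever signs occur.
For a vector variable $\z$ we write $\z^2=\z\cdot\z$, and $V\llb\z\rrb_{\z^2}$ is the localization of $V\llb\z\rrb$ at $\z^2$.
We fix $D\geqslant2$.
From Sect.\ \ref{s3} on, $\z=(x,\uu)$ and $\w=(y,\vv)$ have $D$ components, with $x=z^1$ and $\uu=(z^2,\dots,z^D)$; accordingly $\z\cdot\T=xT_1+\uu\cdot\T$.

\section{Vertex Algebras and Local Actions}\label{s2}

In this section we fix the definitions and state the known results that will be used.

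\subsection{Vertex algebras in dimension $d$}
Let $\z,\w$ have $d$ components.
A \textbf{vertex algebra in dimension $d$} \cite{N05} consists of a superspace $V$, an even vector $\vac$, commuting even operators $T_1,\dots,T_d$, and an even linear map $V\otimes V\to V\llb\z\rrb_{\z^2}$, $a\otimes b\mapsto Y(a,\z)b$, with the following properties.
\begin{enumerate}
\item[$(a)$] For all $a,b$ there is $N\in\ZP$ such that, for every $c$, the series
\[
((\z-\w)^2)^NY(a,\z)Y(b,\w)c\quad\text{and}\quad(-1)^{p_ap_b}((\z-\w)^2)^NY(b,\w)Y(a,\z)c
\]
are one and the same element of $V\llb\z,\w\rrb_{\z^2\w^2}$.
\item[$(b)$] $[T_\alpha,Y(a,\z)]=\di_{z^\alpha}Y(a,\z)$.
\item[$(c)$] $T_\alpha\vac=0$, $Y(\vac,\z)=\mathrm{id}$, and $Y(a,\z)\vac$ is a power series with constant term $a$.
\end{enumerate}
Putting $z^{d'+1}=\dots=z^d=0$ gives a vertex algebra in dimension $d'<d$, the \textbf{restriction} of $V$.

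For $d=1$ this is the usual notion \cite{K98,LL04}, and we write $Y(a,x)=\sum_na_{(n)}x^{-n-1}$.
We will use the identities $Y(T_1a,x)=\di_xY(a,x)$ and
\begin{align}
[Y(a,x),Y(b,y)]&=\sum_{j\geqslant0}Y(a_{(j)}b,y)\,\di_y^j\delta(x-y)/j!\,,\label{comm}\\
Y(b_{(n)}c,y)&=\frac1{k!}\,\di_{y'}^k\bigl((y'-y)^{n+k+1}Y(b,y')Y(c,y)\bigr)\Big|_{y'=y}\qquad(k\gg0).\label{prod}
\end{align}
We also need the Existence Theorem (\cite[Theorem 4.5]{K98}, in the form of \cite[Theorem 1.5]{DK06}).
Suppose that mutually local fields $\ph_j(x)$ on $V$ satisfy $[T_1,\ph_j(x)]=\di_x\ph_j(x)$ and $\ph_j(x)\vac\in V\llb x\rrb$, where $T_1\vac=0$, and that their modes generate $V$ from $\vac$.
Then $V$ has a unique vertex algebra structure with $Y(\ph_j(0)\vac,x)=\ph_j(x)$.

\subsection{Local actions}
The \textbf{conformal Lie algebra} $\cD\cong\so(D+2,\C)$ is spanned by $T_\alpha$, $C_\alpha$, $H$ and $\Om_{\alpha\beta}=-\Om_{\beta\alpha}$, where $1\leqslant\alpha,\beta\leqslant D$.
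The $\Om_{\alpha\beta}$ span $\so(D)=\so(D,\C)$ and commute with $H$, and
\begin{equation}\label{rel}
\begin{gathered}
[T_\alpha,T_\beta]=[C_\alpha,C_\beta]=0,\quad[H,T_\alpha]=T_\alpha,\quad[H,C_\alpha]=-C_\alpha,\quad[T_\alpha,C_\beta]=2\delta_{\alpha\beta}H-2\Om_{\alpha\beta},\\
[\Om_{\alpha\beta},T_\gamma]=\delta_{\alpha\gamma}T_\beta-\delta_{\beta\gamma}T_\alpha,\qquad[\Om_{\alpha\beta},C_\gamma]=\delta_{\alpha\gamma}C_\beta-\delta_{\beta\gamma}C_\alpha.
\end{gathered}
\end{equation}
The \textbf{Euclidean subalgebra} $\eD$ is spanned by the $T_\alpha$ and $\Om_{\alpha\beta}$.
Below, $\g$ stands for either $\eD$ or $\cD$.

A $\g$--module is \textbf{integrable} if it is a sum of finite-dimensional $\so(D)$--submodules.
A $\cD$--module has \textbf{positive energy} if it is the direct sum of eigenspaces $V_\Delta$ of $H$ with $\Delta\in\frac12\ZP$.
It is \textbf{unitary} if it has a positive-definite Hermitian form for which\footnote{In \cite[Sect.\ 2.4]{BN23} the last relation is printed without the minus sign. Given \eqref{rel}, the sign is needed for non-trivial unitary modules of positive energy to exist; cf.\ Eq.\ \eqref{norm}.}
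\begin{equation}\label{star}
H^*=H,\qquad\Om_{\alpha\beta}^*=-\Om_{\alpha\beta},\qquad T_\alpha^*=-C_\alpha.
\end{equation}

\begin{definition}[\cite{BN23}]
Let $V$ be a vertex algebra in dimension $d\leqslant D$.
Consider an action of $\g$ on $V$ by even operators, in which $T_1,\dots,T_d$ act as the translation operators.
It is called \textbf{local} if $\g\vac=0$ and, for $X\in\g$, each $[X,Y(a,\z)]$ is local with respect to each $Y(b,\w)$.
\end{definition}

By \cite[Theorem 3.1]{BN23}, the action is local if and only if
\begin{equation}\label{loc}
[X,Y(a,\z)]=Y\bigl((e^{-\ad(z^1T_1+\dots+z^dT_d)}X)a,\z\bigr),\qquad X\in\g,\ a\in V.
\end{equation}
In particular, a local action remains local on every restriction.
A \textbf{conformal vertex algebra} in dimension $D$ is the same as a vertex algebra in dimension $D$ with a local, integrable, positive-energy action of $\cD$ \cite[Proposition 3.3]{BN23}.

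When $d=1$, Eq.\ \eqref{loc} shows that $T_\alpha$ and $\Om_{\alpha\beta}$ with $\alpha,\beta\geqslant2$ are \textbf{derivations}, i.e., satisfy $[X,Y(a,x)]=Y(Xa,x)$.
It also shows that $a_{(-n-1)}b\in V_{\Delta'+\Delta''+n}$ for $a\in V_{\Delta'}$ and $b\in V_{\Delta''}$.

By an \textbf{extension} of $V$ to dimension $D'$, where $d\leqslant D'\leqslant D$, we mean a vertex algebra structure $Y_{D'}$ in dimension $D'$ on $V$ that restricts to the given one, has the same vacuum, and has the given operators $T_1,\dots,T_{D'}$ as its translation operators.

\section{Extension by Taylor Series}\label{s3}

In this section only translations are used.
We let $(V,Y,\vac,T_1)$ be a vertex algebra in dimension $1$, and $T_2,\dots,T_D$ be even derivations that annihilate $\vac$ and commute with $T_1$ and with each other.

\subsection{Regular pairs}
Define
\begin{equation}\label{Yh}
\Yh(a,\z):=Y(e^{\uu\cdot\T}a,x)=e^{\uu\cdot\T}\,Y(a,x)\,e^{-\uu\cdot\T}\colon\ V\to V(\!(x)\!)\llb\uu\rrb.
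\end{equation}
Then $[T_\alpha,\Yh(a,\z)]=\Yh(T_\alpha a,\z)=\di_{z^\alpha}\Yh(a,\z)$ for all $\alpha$, and $\Yh(a,\z)\vac=e^{\z\cdot\T}a$.

Since $\z^2=x^2+\uu^2$ is invertible in $\C(\!(x)\!)\llb\uu\rrb$, Taylor expansion in $\uu$ is an injective map
\[
\iota\colon V\llb\z\rrb_{\z^2}\to V(\!(x)\!)\llb\uu\rrb .
\]
It commutes with partial derivatives and with multiplication by polynomials.
Its image consists of the series $F$ such that $(\z^2)^NF\in V\llb\z\rrb$ for some $N$.

\begin{lemma}\label{lreg}
For $a,b\in V$ and $N\in\ZP$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $(\z^2)^N\,\Yh(a,\z)b\in V\llb\z\rrb$;
\item[$(ii)$] $((x-y)^2+\uu^2)^N\,[\Yh(a,\z),Y(b,y)]=0$;
\item[$(iii)$] $((\z-\w)^2)^N\,[\Yh(a,\z),\Yh(b,\w)]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear map on $V(\!(x)\!)$ given by
\[
\sum_{j\in\Z}c_jx^{-j-1}\mapsto\sum_{j\geqslant0}Y(c_j,y)\,\di_y^j\delta(x-y)/j!\,.
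\]
It kills $V\llb x\rrb$ and turns multiplication by $x$ into multiplication by $x-y$.
By \eqref{comm}, it sends $Y(a',x)b$ to $[Y(a',x),Y(b,y)]$.
Applying it to each coefficient in $\uu$ of the series in $(i)$, we get $(ii)$.

Conversely, apply $(ii)$ to $\vac$. Then $((x-y)^2+\uu^2)^N\Yh(a,\z)e^{yT_1}b$ has no negative powers of $x$, and putting $y=0$ gives $(i)$.

Finally, $(iii)$ follows from $(ii)$ by conjugating with $e^{\vv\cdot\T}$ and replacing $\uu$ by $\uu-\vv$, while $(ii)$ is $(iii)$ at $\vv=0$.
\end{proof}

We call the pair $(a,b)$ \textbf{regular} (of order $N$) if these conditions hold.
By $(iii)$, this is a symmetric relation.

\subsection{The extension criterion}
The proof of locality in the next result follows the idea of \cite[Sect.\ 4.7]{BN23}.

\begin{proposition}\label{pcrit}
The vertex algebra $V$ extends to dimension $D$ if and only if all pairs are regular.
The extension is then unique and is given by $\iota\,Y_D(a,\z)b=\Yh(a,\z)b$.
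\end{proposition}

\begin{proof}
If $Y_D$ is an extension, translation covariance and Taylor's formula give
\[
\iota\,Y_D(a,\z)b=e^{\uu\cdot\T}Y(a,x)e^{-\uu\cdot\T}b=\Yh(a,\z)b .
\]
This proves regularity and uniqueness.

Conversely, if all pairs are regular, the same formula defines a map $Y_D$ that restricts to $Y$.
Axioms $(b)$ and $(c)$ follow from the properties of $\Yh$ noted above.
To prove $(a)$, let $(a,b)$ be regular of order $N$.
Given $c$, let $(a,c)$ and $(b,c)$ be regular of order $M$, and put $p=(\z^2\w^2)^M((\z-\w)^2)^N$.
Then
\begin{align*}
F&:=p\,Y_D(a,\z)Y_D(b,\w)c\ \in\ V\llb\z\rrb_{\z^2}\llb\w\rrb,\\
G&:=(-1)^{p_ap_b}\,p\,Y_D(b,\w)Y_D(a,\z)c\ \in\ V\llb\w\rrb_{\w^2}\llb\z\rrb .
\end{align*}
Apply $\iota$ to the coefficients of $F$ in the variable $\z$, and to those of $G$ in the variable $\w$.
This replaces $Y_D$ by $\Yh$, so the two results coincide by Lemma \ref{lreg}$(iii)$.
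The first has no negative powers of $y$ and the second has none of $x$.
Hence their common value lies in $V\llb\z,\w\rrb$, and by the injectivity of $\iota$ both $F$ and $G$ are equal to it.
Dividing by $(\z^2\w^2)^M$ gives $(a)$.
\end{proof}

\begin{lemma}\label{lcov}
Suppose that the $T_\alpha$ come from a local action of $\g$.
Then, whether or not $V$ extends,
\begin{equation}\label{cov}
[X,\Yh(a,\z)]=\Yh\bigl((e^{-\ad(\z\cdot\T)}X)a,\z\bigr),\qquad X\in\g .
\end{equation}
If $V$ extends to dimension $D$, the action of $\g$ on the extension is local.
\end{lemma}

\begin{proof}
Apply \eqref{loc} with $d=1$ to the coefficients of $e^{\uu\cdot\T}a$, and use
$(e^{-x\ad T_1}X)\,e^{\uu\cdot\T}=e^{\uu\cdot\T}\,(e^{-\ad(\z\cdot\T)}X)$.
As $\iota$ is injective, \eqref{cov} implies \eqref{loc} for $Y_D$.
\end{proof}

\subsection{Reduction to generators}
We say that a set $S\subseteq V$ of vectors of definite parity \textbf{generates} $V$ if no proper subalgebra invariant under $T_2,\dots,T_D$ contains $S$.
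The following is a version of Dong's Lemma.

\begin{proposition}\label{pgen}
If $S$ generates $V$ and all pairs in $S$ are regular, then all pairs in $V$ are regular.
\end{proposition}

\begin{proof}
For a fixed $a$, let $V(a)$ be the span of the vectors $b$ of definite parity such that $(a,b)$ is regular.
It contains $\vac$, and it is invariant under all $T_\alpha$, as one sees by differentiating Lemma \ref{lreg}$(iii)$.
We claim that it is a subalgebra.

Let $(a,b)$ and $(a,c)$ be regular of order $N$.
Put $q(y)=((x-y)^2+\uu^2)^N$ and $\Phi=(y'-y)^{n+k+1}Y(b,y')Y(c,y)$, with $k$ as in \eqref{prod}.
Then $q(y')q(y)[\Yh(a,\z),\Phi]=0$.
By induction on $j$, we get $q(y')^{j+1}q(y)[\Yh(a,\z),\di_{y'}^j\Phi]=0$.
Taking $j=k$ and $y'=y$ shows that $(a,b_{(n)}c)$ satisfies Lemma \ref{lreg}$(ii)$, which proves the claim.

Thus $V(a)=V$ for $a\in S$.
By symmetry, $S\subseteq V(b)$ for every $b$, and so $V(b)=V$.
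\end{proof}

\section{The Reconstruction Theorem}\label{s4}

This section contains the three reconstruction results and their proofs.

\subsection{Formulation of the results}
On an integrable $\g$--module, $\Om:=\Om_{12}$ is locally finite, so the operators $e^{t\Om}$ are defined.
Put $R=e^{\pi\Om}$.
For $r\in\R$, let $V^{\leqslant r}$ be the sum of the generalized eigenspaces of $\ii\Om$ with eigenvalues $j$ such that $|j|\leqslant r$.
In particular, $V^{\leqslant r}=0$ for $r<0$.

\begin{definition}
Let $V$ be a vertex algebra in dimension $1$ with a local, integrable action of $\g$.
We consider two conditions on a pair $a,b\in V$:
\begin{enumerate}
\item[(P)] \emph{Parity}: $R\,Y(a,x)b=Y(Ra,-x)Rb$.
\item[(B)] \emph{Spin bound}: there is $K\geqslant0$ such that $a_{(-n-1)}b\in V^{\leqslant n+K}$ for all $n\in\Z$.
\end{enumerate}
\end{definition}

For a positive-energy action of $\cD$, condition (B) says that the twist $\Delta-|j|$ is bounded below on the operator product expansion of $a$ and $b$.
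The bound may depend on the pair.

\begin{theorem}\label{TH1}
Let $D\geqslant2$, and let $V$ be a vertex algebra in dimension $1$ with a local, integrable action of $\g=\eD$ or $\cD$.
The following are equivalent:
\begin{enumerate}
\item[$(i)$] $V$ extends to dimension $D$;
\item[$(ii)$] $V$ extends to dimension $2$;
\item[$(iii)$] {\rm(P)} and {\rm(B)} hold for all $a,b\in V$;
\item[$(iv)$] {\rm(P)} and {\rm(B)} hold for all $a,b$ in some $\so(D)$--invariant graded subspace that generates $V$.
\end{enumerate}
The extension is unique, and $\g$ acts locally on it.
If $\g=\cD$ acts with positive energy, the extension is a conformal vertex algebra.
\end{theorem}

\begin{theorem}\label{TH2}
Let $2\leqslant d\leqslant D$.
Every vertex algebra in dimension $d$ with a local, integrable action of $\g$ has a unique extension to dimension $D$, and $\g$ acts locally on it.
In particular, restriction is a bijection from conformal vertex algebras in dimension $D$ to vertex algebras in dimension $d$ with a local, integrable, positive-energy action of $\cD$.
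\end{theorem}

\begin{theorem}\label{TH3}
Let $D\geqslant2$, and let $V$ be a vertex algebra in dimension $1$ with a local, unitary, positive-energy action of $\cD$.
If $D=2$, assume that the action is integrable; for $D\geqslant3$ this is automatic.
Then $V$ is the restriction of a conformal vertex algebra in dimension $D$ with this action if and only if the operator $Z$ of Eq.\ \eqref{Z} is an automorphism of $V$.
That conformal vertex algebra is unique.
\end{theorem}

\begin{remark}\label{rZ}
For even $D$, the operator $Z$ commutes with $\cD$, and the condition in Theorem \ref{TH3} says that its eigenspaces form a grading of the vertex algebra.
Strong integrability is the case of the trivial grading.
The grading is non-trivial for the free scalar field in dimension $4$, which has weight $1$ and so has $Z=-1$.
For odd $D$, we have $ZT_D=-T_DZ$.
Then $Z=1$ implies $T_D=0$, and the simple Lie algebra $\cD$ acts trivially.
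\end{remark}

\subsection{Extension to the plane}
In this subsection and the next, $V$ is as in Theorem \ref{TH1}.
For a finite-dimensional $\Om$--invariant subspace $W$, let $J(W)$ be the largest modulus of an eigenvalue of $\Om$ on $W$.

\begin{lemma}\label{lplane}
Let $W',W''\subseteq V$ be finite-dimensional $\Om$--invariant subspaces.
Conditions {\rm(P)} and {\rm(B)} hold on $W'\times W''$ if and only if there is $N\in\ZP$ such that
\begin{equation}\label{plane}
(x^2+s^2)^N\,Y(e^{sT_2}a,x)b\in V\llb x,s\rrb\qquad\text{for all }a\in W',\ b\in W''.
\end{equation}
If {\rm(P)} holds on $W'\times W''$ and {\rm(B)} holds there with a constant $K$, one can take $N=\lfloor(K+J(W')+J(W''))/2\rfloor$.
\end{lemma}

\begin{proof}
Write $Y(e^{sT_2}a,x)b=\sum_{n\in\Z}F_n(a,b;x,s)$, where $F_n\in x^nV\llb s/x\rrb$ is the part of total degree $n$.
Put
\[
G_n(a,b;t):=F_n(a,b;\cos t,\sin t)\in V\llb t\rrb .
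\]
This series determines $F_n$.
Since $e^{-\ad(\z\cdot\T)}\Om=\Om+z^1T_2-z^2T_1$, and $x\di_s-s\di_x$ becomes $\di_t$, Eq.\ \eqref{cov} gives
\[
\di_tG_n(a,b;t)=\Om\,G_n(a,b;t)-G_n(\Om a,b;t)-G_n(a,\Om b;t).
\]
Together with $G_n(a,b;0)=a_{(-n-1)}b$, this determines all coefficients of $G_n$. Hence
\begin{equation}\label{Gn}
G_n(a,b;t)=e^{t\Om}\bigl((e^{-t\Om}a)_{(-n-1)}(e^{-t\Om}b)\bigr).
\end{equation}
As $\Om$ is locally finite, $G_n$ is an exponential polynomial: a finite sum $\sum_mp_m(t)e^{\ii mt}$ with $m\in\C$ and $p_m\in V[t]$.
We call the numbers $m$ with $p_m\neq0$ its frequencies.

Condition \eqref{plane} means that each $(x^2+s^2)^NF_n$ is a homogeneous polynomial of degree $n+2N$, which is zero if $n+2N<0$.
The products $(x+\ii s)^p(x-\ii s)^q$ form a basis of $\C[x,s]$.
Therefore \eqref{plane} is equivalent to
\begin{equation}\label{trig}
G_n(a,b;t)\in\bigoplus_{\substack{m\in n+2\Z\\|m|\leqslant n+2N}}Ve^{\ii mt}\qquad(n\in\Z,\ a\in W',\ b\in W'').
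\end{equation}
By \eqref{Gn}, condition (P) holds on $W'\times W''$ if and only if
\begin{equation}\label{per}
G_n(a,b;t+\pi)=(-1)^nG_n(a,b;t)\qquad(n\in\Z,\ a\in W',\ b\in W'').
\end{equation}

Put $J=J(W')+J(W'')$.
Assume (P) and (B); by bilinearity, one constant $K$ serves for all of $W'\times W''$.
Eq.\ \eqref{per} says that $e^{\ii m\pi}p_m(t+\pi)=(-1)^np_m(t)$.
If $p_m\neq0$, its leading coefficient shows that $m\in n+2\Z$; then $p_m$ is periodic, hence constant.
By \eqref{Gn} and (B), every frequency satisfies $|m|\leqslant n+K+J$.
As $|m|-n$ is even, \eqref{trig} holds with $N=\lfloor(K+J)/2\rfloor$.

Conversely, \eqref{trig} implies \eqref{per}, and hence (P).
It also shows that every frequency of
\[
e^{t\Om}(a_{(-n-1)}b)=G_n(e^{t\Om}a,e^{t\Om}b;t)
\]
has modulus at most $n+2N+J$.
This is (B) with $K=2N+J$.
\end{proof}

\subsection{From the plane to dimension $D$}

\begin{lemma}\label{lrot}
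Let $W',W''\subseteq V$ be finite-dimensional $\so(D)$--invariant subspaces that satisfy \eqref{plane}.
Then all pairs in $W'\times W''$ are regular of order $N$.
\end{lemma}

\begin{proof}
There is nothing to prove for $D=2$, so let $D\geqslant3$.
For a unit vector $\xi\in\R^{D-1}$, there is a linear combination $X$ of the $\Om_{\alpha\beta}$ with $\alpha,\beta\geqslant2$ such that $e^{\ad X}T_2=\xi\cdot\T$.
Since $X$ is a locally finite derivation, $g=e^X$ is an automorphism of $V$.
It preserves $W'$ and $W''$, and $gT_2g^{-1}=\xi\cdot\T$.
Thus, for $a\in W'$ and $b\in W''$,
\[
(x^2+s^2)^N\,Y(e^{s\,\xi\cdot\T}a,x)b=g\,(x^2+s^2)^N\,Y(e^{sT_2}g^{-1}a,x)\,g^{-1}b\ \in\ V\llb x,s\rrb .
\]
The left side is $(\z^2)^N\Yh(a,\z)b$ at $\uu=s\xi$.
So the coefficient of any negative power of $x$ in $(\z^2)^N\Yh(a,\z)b$ is a power series in $\uu$ whose homogeneous components vanish on the real unit sphere.
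Such a series is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
The implications $(i)\Rightarrow(ii)$ and $(iii)\Rightarrow(iv)$ are clear.

Assume $(ii)$.
By Proposition \ref{pcrit} in dimension $2$, Eq.\ \eqref{plane} holds for any finite-dimensional $W',W''$, with a suitable $N$.
Every vector lies in such a subspace invariant under $\so(D)$, so Lemma \ref{lplane} gives $(iii)$.

Assume $(iv)$.
By Lemmas \ref{lplane} and \ref{lrot}, all pairs in the generating subspace are regular.
Propositions \ref{pgen} and \ref{pcrit} then give $(i)$ and the uniqueness.
The action on the extension is local by Lemma \ref{lcov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Let $Y_d$ be the given structure and $Y$ its restriction to dimension $1$.
The action of $\g$ is local for $Y$, and the restriction of $Y_d$ to dimension $2$ is an extension of $Y$.
By Theorem \ref{TH1}, $Y$ has a unique extension $Y_D$, on which $\g$ acts locally.
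Now $Y_d$ and the restriction of $Y_D$ to dimension $d$ both extend $Y$, so they coincide by Proposition \ref{pcrit}.
Any extension of $Y_d$ to dimension $D$ also extends $Y$, and hence equals $Y_D$.
\end{proof}

\subsection{Unitary actions}
We first express (P) in terms of $Z$; this does not need unitarity.

\begin{lemma}\label{lZ}
For a local, integrable, positive-energy action of $\cD$, condition {\rm(P)} holds for all pairs if and only if $Z$ is an automorphism.
\end{lemma}

\begin{proof}
We have $Z=e^{\pi\ii H}R^{-1}g$, where $g=\exp(-\pi(\Om_{34}+\dots+\Om_{2l-1,2l}))$ is an automorphism, being the exponential of a locally finite derivation.
The grading gives
\[
e^{\pi\ii H}Y(a,x)b=Y(e^{\pi\ii H}a,-x)\,e^{\pi\ii H}b .
\]
So $Z$ is an automorphism if and only if $R^{-1}$, or equivalently $R$, satisfies the same identity.
\end{proof}

Part $(b)$ of the next lemma is \cite[Lemma 4.5]{BN23}; we include a proof.

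\begin{lemma}\label{lunit}
Let $V$ be a unitary $\cD$--module of positive energy.
\begin{enumerate}
\item[$(a)$] If $D\geqslant3$, then $V$ is integrable.
\item[$(b)$] If $V$ is integrable, then $V_\Delta\subseteq V^{\leqslant\Delta}$ for all $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ By \eqref{rel} and \eqref{star},
\begin{equation}\label{norm}
\|T_\alpha v\|^2=\|C_\alpha v\|^2+2\Delta\|v\|^2,\qquad v\in V_\Delta .
\end{equation}
If $T_\alpha$ is bounded on $V_{\Delta-1}$, then $C_\alpha=-T_\alpha^*$ is bounded on $V_\Delta$, and by \eqref{norm} so is $T_\alpha$.
By induction, $T_\alpha$ and $C_\alpha$ are bounded on every $V_\Delta$.
So is $\Om_{\alpha\beta}=\frac12[C_\beta,T_\alpha]$ for $\alpha\neq\beta$.

Thus $\so(D,\R)$ acts on the completion of $V_\Delta$ by bounded skew-adjoint operators.
This action integrates to the simply connected group $\mathrm{Spin}(D)$, and hence $e^{4\pi\Om_{\alpha\beta}}=1$.
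The bounded self-adjoint operator $\ii\Om_{\alpha\beta}$ therefore has finite spectrum and satisfies a polynomial equation.
By the Poincar\'e--Birkhoff--Witt Theorem, the enveloping algebra of $\so(D)$ acts on $V_\Delta$ through a finite-dimensional quotient.

$(b)$ The operator $\ii\Om$ is symmetric and locally finite, so it is diagonalizable on $V_\Delta$.
For either choice of sign, put
\[
L_{-1}=\tfrac12(T_1\mp\ii T_2),\qquad L_1=L_{-1}^*,\qquad L_0=\tfrac12(H\mp\ii\Om).
\]
Then $[L_1,L_{-1}]=2L_0$ and $[L_0,L_1]=-L_1$.
Let $0\neq v\in V_\Delta$ and $\ii\Om v=jv$.
Since $L_1$ lowers the energy, there is a largest $k$ with $v':=L_1^kv\neq0$.
Then $0\leqslant\|L_{-1}v'\|^2=(\Delta\mp j-2k)\|v'\|^2$, and so $|j|\leqslant\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
By Lemma \ref{lunit}, the action is integrable, and (B) holds for $a\in V_{\Delta'}$ and $b\in V_{\Delta''}$ with $K=\Delta'+\Delta''$.
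Now apply Theorem \ref{TH1} and Lemma \ref{lZ}.
\end{proof}

\begin{remark}
In the unitary case, for $\so(D)$--invariant $W'\subseteq V_{\Delta'}$ and $W''\subseteq V_{\Delta''}$, Lemmas \ref{lplane} and \ref{lrot} bound the order of the pole in $\z^2$ by $\frac12(\Delta'+J(W')+\Delta''+J(W''))$.
So the estimate of \cite[Sect.\ 4.5]{BN23} holds in all dimensions.
\end{remark}

\section{The Two Obstructions}\label{s5}

In this section we show that neither (B) nor (P) can be omitted.
The first example satisfies (P) but not (B).

\begin{theorem}\label{TH4}
For every $D\geqslant2$, there is a simple, purely even vertex algebra $V$ in dimension $1$, with a local, integrable, positive-energy action of $\cD$, such that:
\begin{enumerate}
\item[$(a)$] the weights are integers, $V_0=\C\vac$, and all $V_\Delta$ are finite dimensional;
\item[$(b)$] $V$ has a non-degenerate Hermitian form for which \eqref{star} holds;
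\item[$(c)$] $Z$ is an automorphism of $V$, and $Z=1$ if $D$ is even;
\item[$(d)$] $V$ does not extend to dimension $D$.
\end{enumerate}
\end{theorem}

For even $D$, this algebra satisfies every hypothesis of \cite[Theorem 4.1]{BN23} except that the form is not positive definite.
It is generated by one scalar field, whose four-point function has poles off the light cones that are invisible from the line.

\subsection{A four-point function}
Consider the differential operators that describe a scalar field of weight $6$:
\begin{equation}\label{DX}
\begin{aligned}
\Dc_{T_\alpha}&=\di_{z^\alpha},&\Dc_{\Om_{\alpha\beta}}&=z^\alpha\di_{z^\beta}-z^\beta\di_{z^\alpha},\\
\Dc_H&=\z\cdot\di_\z+6,\qquad&\Dc_{C_\alpha}&=\z^2\di_{z^\alpha}-2z^\alpha(\z\cdot\di_\z+6).
\end{aligned}
\end{equation}
The map $X\mapsto-\Dc_X$ is a representation of $\cD$.
The inversion $(If)(\z)=(\z^2)^{-6}f(\z/\z^2)$ satisfies $I^2=1$ and
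\begin{equation}\label{inv}
I\,\Dc_X\,I=-\Dc_{X^*}\qquad\text{for }X=T_\alpha,\ C_\alpha,\ H,\ \Om_{\alpha\beta}.
\end{equation}
For points $\z_i=(x_i,\uu_i)$, write $\z_{ij}=\z_i-\z_j$ and $x_{ij}=x_i-x_j$.
Put
\begin{gather*}
s_1=\z_{12}^2\z_{34}^2,\qquad s_2=\z_{13}^2\z_{24}^2,\qquad s_3=\z_{14}^2\z_{23}^2,\\
\lambda=s_1^2+s_2^2+s_3^2-2(s_1s_2+s_1s_3+s_2s_3),\\
Q=(s_1s_2s_3)^2-\lambda^3,\qquad\Gamma(\z_1,\z_2,\z_3,\z_4)=1/Q .
\end{gather*}
The function $\Gamma$ is symmetric, invariant under translations and rotations, and homogeneous of degree $-24$.
The substitution $\z_i\mapsto\z_i/\z_i^2$ divides each $s_j$ by $\z_1^2\z_2^2\z_3^2\z_4^2$, so $\Gamma$ is invariant under $I$ applied in all four variables.
By \eqref{inv}, we get $\sum_i\Dc_X^{(i)}\Gamma=0$ for all $X\in\cD$, where $\Dc_X^{(i)}$ acts on $\z_i$.

Below, ``on the line'' means that all $\uu_i=0$, and $k,k_i\in\ZP^{D-1}$ are multi-indices.

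\begin{lemma}\label{lG}
\begin{enumerate}
\item[$(a)$] On the line, $Q=\prod_{i<j}x_{ij}^4$.
\item[$(b)$] Let $(\nu_1,\nu_2,\nu_3)=(0,4,12)$. For $j=1,2,3$, we have
\[
Q(\ep\z_1,\dots,\ep\z_j,\z_{j+1},\dots,\z_4)=\ep^{\nu_j}\bigl(q_j(\z_1,\dots,\z_j)\,q_j'(\z_{j+1},\dots,\z_4)+O(\ep)\bigr),
\]
where the polynomials $q_j,q_j'$ do not vanish identically on the line.
\item[$(c)$] The coefficient of $\uu_1^{k_1}\cdots\uu_4^{k_4}$ in the Taylor series of $\Gamma$ has poles only along the hyperplanes $x_i=x_j$, of order at most $4+|k_i|+|k_j|$.
\item[$(d)$] $Q$ does not divide any power of $\prod_{i<j}\z_{ij}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ We have $\lambda=(s_2-s_1-s_3)^2-4s_1s_3$. This vanishes on the line, because $x_{13}x_{24}=x_{12}x_{34}+x_{14}x_{23}$.

$(b)$ For $j=1$, take $q_1=1$ and $q_1'=Q(0,\z_2,\z_3,\z_4)$.
For $j=2$, we have $s_1=O(\ep^2)$ and $s_2-s_3=O(\ep)$, so that
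\[
\lambda=(s_2-s_3)^2+s_1(s_1-2s_2-2s_3)=O(\ep^2).
\]
Hence we can take $q_2=(\z_{12}^2)^2$ and $q_2'=(\z_{34}^2)^2(\z_3^2\z_4^2)^4$.
For $j=3$, we have $(s_1,s_2,s_3)=\ep^2\z_4^2\,(\z_{12}^2,\z_{13}^2,\z_{23}^2)+O(\ep^3)$, and $Q$ is homogeneous of degree $6$ in the $s_i$. This gives the factorization with $q_3'=(\z_4^2)^6$.
In each case, the non-vanishing follows from $(a)$.

$(c)$ By $(a)$, this coefficient $\Gamma_{k_1,\dots,k_4}$ is a rational function with poles only along $x_i=x_j$.
By $(b)$, the function $\ep^4\Gamma(\ep\z_1,\ep\z_2,\z_3,\z_4)$ is holomorphic near $\ep=0$ and a generic configuration on the line.
Hence $\ep^{4+|k_1|+|k_2|}\Gamma_{k_1,\dots,k_4}(\ep x_1,\ep x_2,x_3,x_4)$ is regular at $\ep=0$.
As $\Gamma_{k_1,\dots,k_4}$ depends only on the differences $x_{ij}$, this is the stated bound along $x_1=x_2$. The others follow by symmetry.

$(d)$ Take the four points in $\C^2$, and let $\zeta^\pm$ be the cross-ratios of their coordinates $z^1\pm\ii z^2$.
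Then $s_1/s_2=\zeta^+\zeta^-$ and $s_3/s_2=(1-\zeta^+)(1-\zeta^-)$, so these ratios take arbitrary non-zero values.
If they are $1$ and $\tau$, then $Q=s_2^6\,\tau^2(1-\tau(\tau-4)^3)$.
Thus $Q$ has a zero at which all $\z_{ij}^2\neq0$.
\end{proof}

\subsection{Construction of the vertex algebra}
Let $\mathcal S$ be the space of sequences $f=(f_m)_{m\geqslant0}$ in which
\[
f_m(\z_1,\dots,\z_m)\in\C[x_i^{\pm1},x_{ij}^{-1}]\llb\uu_1,\dots,\uu_m\rrb
\]
is symmetric in $\z_1,\dots,\z_m$.
Define $\vac\in\mathcal S$ by
\[
\vac_m=\sum_{\Pi}\prod_{B\in\Pi}\Gamma(\z_B),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,m\}$ into blocks of size $4$; in particular, $\vac_0=1$.
Define operators $\ph_{k,n}$ on $\mathcal S$ by
\[
\ph(\z)=\sum_k\ph_k(x)\,\uu^k=\sum_{k,n}\ph_{k,n}\,\uu^kx^n,\qquad(\ph(\z)f)_m=f_{m+1}(\z_1,\dots,\z_m,\z),
\]
where each coefficient of $f_{m+1}$ is expanded in a Laurent series at $x=0$.
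Let $\cD$ act on $\mathcal S$ by $(Xf)_m=-\sum_{i=1}^m\Dc_X^{(i)}f_m$.
Then
\begin{equation}\label{phcov}
X\vac=0,\qquad[X,\ph(\z)]=\Dc_X\ph(\z).
\end{equation}
We let $V\subset\mathcal S$ be the span of all products of the $\ph_{k,n}$ applied to $\vac$.
By \eqref{phcov}, it is a $\cD$--submodule.

\begin{lemma}\label{lVA}
The fields $\ph_k(x)$ define a vertex algebra structure on $V$, and the action of $\cD$ is local.
For $a=\ph_0(0)\vac$, we have $\Yh(a,\z)=\ph(\z)$.
\end{lemma}

\begin{proof}
We claim that for $f\in V$ the coefficient of $\uu_1^{k_1}\cdots\uu_m^{k_m}$ in $f_m$ has a pole of order at most $4+|k_i|+|k_j|$ along $x_i=x_j$, and of order at most $N_f(k_i)$ along $x_i=0$, where $N_f(k)$ depends only on $f$ and $k$.
For $f=\vac$, this holds with $N_f=0$ by Lemma \ref{lG}$(c)$.
If it holds for $f$, then it holds for $\ph_{k,n}f$.
Indeed, the first bound is unchanged, and expanding the powers of $(x_i-x)^{-1}$ bounds the pole along $x_i=0$ by $N_f(k_i)+4+|k_i|+|k|+n+N_f(k)$.

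The second bound shows that $\ph_k(x)f\in V(\!(x)\!)$, and that $\ph_k(x)\vac\in V\llb x\rrb$.
The first bound and the symmetry of $f_{m+2}$ give
\[
(x-y)^{4+|k|+|k'|}\,[\ph_k(x),\ph_{k'}(y)]=0 .
\]
So the Existence Theorem applies.

By \eqref{phcov}, each $[X,\ph_k(x)]$ is a finite combination of the $\ph_{k'}(x)$ and their derivatives, with polynomial coefficients.
Since $\ad X$ is a derivation of the $n$-th products of fields, Dong's Lemma \cite[Lemma 3.2]{K98} shows that the action is local.
Finally, $\Yh(a,\z)=e^{\uu\cdot\T}\ph_0(x)e^{-\uu\cdot\T}=\ph(\z)$ by \eqref{phcov}.
\end{proof}

\begin{lemma}\label{lgr}
We have $V=\bigoplus_{\Delta\in\ZP}V_\Delta$ with $V_0=\C\vac$ and $\dim V_\Delta<\infty$.
For every $f\in V$, each $f_m$ is the Taylor series of a rational function.
\end{lemma}

\begin{proof}
The product
\[
(f*g)_m=\sum_{A\sqcup B=\{1,\dots,m\}}f_{|A|}(\z_A)\,g_{|B|}(\z_B)
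\]
makes $\mathcal S$ a commutative associative algebra, on which $H$ acts as a derivation.
For $j=1,2,3$, expand $\Gamma(\w_1,\dots,\w_j,\z_1,\dots,\z_{4-j})$ in the variables $\w_i=(y_i,\vv_i)$, first in the $\vv_i$ and then in the domain $|y_j|\ll\dots\ll|y_1|\ll|x_1|,\dots,|x_{4-j}|$.
Regard each coefficient as a sequence concentrated in degree $m=4-j$, and let $E\subset\mathcal S$ be the span of all these coefficients.

The $m$-th component of $\ph(\w_1)\cdots\ph(\w_r)\vac$ is the corresponding expansion of $\vac_{m+r}(\z_1,\dots,\z_m,\w_1,\dots,\w_r)$.
In the sum over partitions, the blocks that contain only $\z$'s assemble into $\vac$, the blocks that contain only $\w$'s give scalars, and the mixed blocks give elements of $E$.
Hence $V\subseteq\vac*\mathcal A$, where $\mathcal A$ is the unital subalgebra generated by $E$.

The terms of total degree $n$ in the $\w_i$ come from the coefficient of $\ep^n$ in $\Gamma(\ep\w_1,\dots,\ep\w_j,\z_1,\dots,\z_{4-j})$.
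By Lemma \ref{lG}$(b)$, this coefficient vanishes for $n<-\nu_j$, and otherwise it is a polynomial divided by a power of $q_j(\w)q_j'(\z)$.
It is thus a finite sum of products of a function of the $\w_i$ and a rational function of the $\z_i$, the latter homogeneous of degree $-24-n$.
So for given $j$ and $n$ we obtain a finite-dimensional space of rational functions, on which $H$ acts as
\[
24+n-6(4-j)=n+6j\geqslant6j-\nu_j\geqslant6 .
\]
Therefore $E$ is graded by positive integers, with finite-dimensional components.
The assertions follow for $\vac*\mathcal A$, and hence for its $H$--invariant subspace $V$.
\end{proof}

\subsection{Proof of Theorem \ref{TH4}}
Lemmas \ref{lVA} and \ref{lgr} give $(a)$ and show that the action is local and of positive energy.
It is integrable because $\so(D)$ preserves the spaces $V_\Delta$.

\smallskip
\emph{Simplicity.}
Put $\omega(f)=f_0$.
Then $\omega(Xf)=0$ for $X\in\cD$; in particular, $\omega$ vanishes on $V_\Delta$ for $\Delta>0$.
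The series $\omega(\ph(\z_1)\cdots\ph(\z_m)f)$ is an expansion of $f_m$.
So for each $f\neq0$ there is a monomial $A$ in the $\ph_{k,n}$ with $\omega(Af)\neq0$.
Choose such an $A$ for the component of highest weight of a non-zero $f\in V$.
Since $A$ is homogeneous with respect to $H$, it sends that component to a non-zero multiple of $\vac$ and annihilates the other components.
Hence every non-zero ideal contains $\vac$.

\smallskip
\emph{Proof of $(b)$.}
Let $\mathcal F$ be the free associative algebra on the symbols $\ph_{k,n}$.
Each coefficient of $I\ph(\z)$, expanded in $\uu$, is a finite real linear combination of these symbols.
So $\ph(\z)^*=I\ph(\z)$ defines an anti-linear anti-involution of $\mathcal F$.

The series $\omega(\ph(\z_1)\cdots\ph(\z_m)\vac)$ is the expansion of $\vac_m$ for $|x_1|\gg\dots\gg|x_m|$.
The function $\vac_m$ is symmetric, has real coefficients, and is invariant under $I$, while $I$ acts on the line by $x\mapsto1/x$ and so reverses these inequalities.
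Hence $\omega(A^*\vac)=\overline{\omega(A\vac)}$ for $A\in\mathcal F$.
It follows that $\langle A\vac|B\vac\rangle:=\omega(A^*B\vac)$ is a well-defined Hermitian form on $V$.
It is non-degenerate by the previous paragraph.

Let $\delta_X$ be the derivation of $\mathcal F$ with $\delta_X\ph=\Dc_X\ph$, so that $XA\vac=(\delta_XA)\vac$.
By \eqref{inv}, $(\delta_XA)^*=-\delta_{X^*}(A^*)$.
Since $\omega(X^*A^*B\vac)=0$, we obtain $\langle XA\vac|B\vac\rangle=\langle A\vac|X^*B\vac\rangle$.

\smallskip
\emph{Proof of $(c)$.}
Each $V_\Delta$ is a finite-dimensional space of sequences of rational functions, on which $H$ and $\Om_{\alpha\beta}$ act by first-order differential operators.
Their exponentials therefore act by substitution.
In particular, $e^{\pi\ii H}$ replaces each $\z_i$ by $-\z_i$, and $e^{-\pi\Om_{\alpha\beta}}$ changes the signs of the coordinates with indices $\alpha$ and $\beta$.
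Thus $Z=1$ for even $D$.
For odd $D$, the operator $Z$ changes the sign of the last coordinate.
It then fixes $\vac$ and conjugates each $\ph_k(x)$ to $\pm\ph_k(x)$, so it is an automorphism.

\smallskip
\emph{Proof of $(d)$.}
Suppose that $V$ extends.
By Proposition \ref{pcrit} and Lemma \ref{lreg}, there is $N$ with $(\z_{12}^2)^N[\ph(\z_1),\ph(\z_2)]=0$.
Then the series
\[
\prod_{i<j}(\z_{ij}^2)^N\ \omega\bigl(\ph(\z_1)\ph(\z_2)\ph(\z_3)\ph(\z_4)\vac\bigr)
\]
is symmetric.
It has no negative powers of $x_4$, and hence none of any $x_i$.
Being homogeneous, it is a polynomial.
But it is an expansion of $\prod_{i<j}(\z_{ij}^2)^N/Q$, which contradicts Lemma \ref{lG}$(d)$.
\qed

\subsection{Failure of parity}
The second example is unitary, so it satisfies (B), but it violates (P).

\begin{proposition}\label{ppar}
For every $D\geqslant2$, there is a purely even vertex algebra in dimension $1$, with a local, integrable, unitary, positive-energy action of $\cD$ with integer weights, that does not extend to dimension $D$.
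\end{proposition}

\begin{proof}
Fix $h\in\frac12+\Z$ with $h>D/2$, and replace $6$ by $h$ in \eqref{DX}.
The series
\[
G(\z)=x^{-2h}(1+\uu^2/x^2)^{-h}\in\C[x^{-1}]\llb\uu\rrb
\]
is odd under $\z\mapsto-\z$.
Hence there is a vertex algebra $U$ of free fermions, generated by the coefficients in $\uu$ of three odd fields $\psi^1(\z),\psi^2(\z),\psi^3(\z)$ with contractions
\[
\psi^p(\z)\,\psi^q(\w)\sim\delta_{pq}\,G(\z-\w).
\]
The coefficients of non-negative powers of $x$ in $\psi^p(\z)$ are creation operators, and the others are annihilation operators.

As $G$ is a branch of $(\z^2)^{-h}$, the series $G(\z-\w)$ is killed by $\Dc_X^{(\z)}+\Dc_X^{(\w)}$.
So $\psi^p\mapsto\Dc_X\psi^p$ defines an action of $\cD$ by derivations of the Clifford algebra of modes.
It preserves the span of the annihilation operators, and so it induces an action on $U$, which is local as in Lemma \ref{lVA}.

The coefficients of $x^{-1}$ and $x^{-2}$ in $\psi^p(\z)$ act as zero, because $2h\geqslant3$.
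Since $\Dc_X$ raises the degree in $x$ by at most $2$, the action preserves the span of the creation operators on $U$.
Thus $U$ is the exterior algebra of three copies of the $\cD$--module $\C[T_1,\dots,T_D]\psi$, where $H\psi=h\psi$ and $C_\alpha\psi=\Om_{\alpha\beta}\psi=0$.
This scalar generalized Verma module is unitary for $h>D/2-1$ (see \cite{EHW83}).
Hence the even part of $U$ has all the required properties, provided that it does not extend.

The vectors $a={:}\psi^1\psi^2{:}$, $b={:}\psi^2\psi^3{:}$ and $c={:}\psi^1\psi^3{:}$ are even and $\so(D)$--invariant, and their weight $2h$ is an odd integer.
So $Z$ acts on each of them as $-1$.
On the other hand, $a_{(2h-1)}b=c\neq0$ by Wick's Theorem.
Hence $Z$ is not an automorphism, and by Theorem \ref{TH3} there is no extension.
\end{proof}

\end{document}
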